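\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\aff}{\mathbb A}
\newcommand{\hh}{\mathbb H}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bU}{\mathbf U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}
\newcommand{\step}[1]{\medskip\noindent{\bf\underline{Step #1}:}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
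\numberwithin{equation}{section}

\begin{document}

\title{Varieties and pure symbols of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime and $X$ a variety of dimension $d$ over a field of characteristic different from $p$. We show that the $p$-isotropy of $X$ over all extensions of the base field is detected by one pure symbol mod $p$, of degree $d+3+\lceil\log_p(2d+1)\rceil$, over a rational function field. This extends a theorem of Vishik from $p=2$ to all primes. The bound on the degree is new also for $p=2$.
\end{abstract}

\section{Introduction}

A norm-variety of a symbol in $K^M_*/p$ acquires a zero-cycle of degree prime to $p$ over exactly those fields where the symbol dies. Such varieties were built by Rost \cite{RoICM}, \cite{SJ} for Voevodsky's proof of the Bloch--Kato conjecture \cite{VoZl}. Vishik \cite{Vi} discovered that, for $p=2$, one can also go from varieties to symbols: in characteristic not $2$, every projective variety $X$ behaves as a norm-variety for some pure symbol over a purely transcendental extension of the base field. He predicted in \cite[Section 2]{Vi} that the same is true at odd primes.

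The proof in \cite{Vi} passes from $X$ to a quadric by a theorem of Colliot-Th\'el\`ene and Levine \cite{CTL}, and then to a Pfister quadric by the theory of quadratic forms. The degree of the resulting symbol is the dimension of a projective space in which $X$ is cut out by quadrics. This number is unbounded already for zero-dimensional $X$.

We prove the predicted statement in every characteristic other than $p$, and bound the degree in terms of $\dim X$ alone. Put
$$
r_p(d)=d+3+\lceil\log_p(2d+1)\rceil .
$$
Our main result is Theorem \ref{Main}:

\begin{thm}
Let $p$ be a prime, $k$ a field with $\chr k\neq p$, and $X$ any variety of dimension $d$ over $k$. There are a purely transcendental extension $k(A)/k$ and a pure symbol $\alpha\in K^M_{r_p(d)}(k(A))/p$ such that, for every $L/k$,
$$
\alpha|_{L(A)}=0\quad\Leftrightarrow\quad X_L\text{ is $p$-isotropic}.
$$
\end{thm}

The condition on the characteristic is necessary. Any bound on the degree has to grow at least like $\log_p d$, and we do not determine the optimal one (Remarks \ref{rem-char} and \ref{rem-deg}). As an application, field extensions can be compared up to $p$-equivalence using symbols of bounded degree (Proposition \ref{p-equiv}).

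Our method is different from that of \cite{Vi}. We construct a singular affine scheme $\Sigma$ with a symbol $t$, which dies generically on $X\times\Sigma$ for a reason that persists on a smooth neighbourhood $T$ of $\Sigma$. If $t$ died generically on $T$ itself, a product of Milnor operations would vanish on $\Sigma$. A computation with cycles on Weil restrictions of a norm-variety shows that $X$ must then be $p$-isotropic.

Several ingredients are borrowed. The product of Milnor operations is the one used by Voevodsky and Rost, and its use against generic vanishing is in the spirit of the Atiyah--Hirzebruch obstruction, cf.\ \cite{CTV}. Passing from a singular scheme to a smooth henselian neighbourhood is known as Hoobler's trick. The properties of norm-varieties come from Rost \cite{RoBC}, Voevodsky \cite{VoZl} and Karpenko--Merkurjev \cite{KM}.

Section \ref{two} contains the proof of the main theorem, apart from one proposition on norm-varieties, which is proved in Section \ref{three}. Section \ref{four} gives the applications.

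\section{The main theorem}\label{two}

A variety is a separated scheme of finite type over a field.

\begin{defi}
A variety is {\it $p$-isotropic} if it has a closed point of degree prime to $p$, and {\it $p$-anisotropic} otherwise.
\end{defi}

\begin{thm}\label{Main}
Let $\chr k\neq p$, let $X$ be a non-empty variety of dimension $d$ over $k$, and put $n=r_p(d)-1$. There are a rational function field $k(A)=k(s_1,\ldots,s_m)$, $m>n$, and $f\in k(A)^{\times}$ such that the symbol $\alpha=\{s_1,\ldots,s_n,f\}\in K^M_{n+1}(k(A))/p$ satisfies, for every $L/k$,
$$
\alpha|_{L(A)}=0\quad\Leftrightarrow\quad X_L\text{ is $p$-isotropic}.
$$
\end{thm}

We first collect the tools. Write $\Ch=\CH/p$, and let $H^{*,*}$ and $H^*$ be motivic and \'etale cohomology with $\ff_p$-coefficients. When a primitive root of unity $\zeta_p$ lies in the base field, we use it to suppress Tate twists in $H^*$. For smooth $Y$ we have $H^{2m,m}(Y)=\Ch^m(Y)$, and $H^{a,m}(Y)=0$ for $a>2m$. The norm residue theorem in its Beilinson--Lichtenbaum form \cite{VoZl}, together with the Bloch--Ogus theorem, gives:
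\begin{itemize}
\item[(BL)] $H^{m,m}(Y)=H^m(Y)$, and $H^{m+1,m}(Y)$ maps isomorphically onto the group of classes in $H^{m+1}(Y)$ vanishing at all generic points of $Y$.
\end{itemize}

The Milnor operation $Q_i$ has bidegree $(2p^i-1,p^i-1)$ \cite{VoRPO}, \cite{HKO}. Put
$$
Q^{(m)}=Q_0Q_1\cdots Q_{m-1},\qquad b_m=(p^m-1)/(p-1).
$$
Then $Q^{(m)}$ sends $H^{m,m}$ to $H^{2b_m,b_m}$, and $H^{m+1,m}$ to $H^{2b_m+1,b_m}$. The second of these maps is zero on smooth varieties.

By a {\it graph} we mean a pair of morphisms $\bY=(u,v:Y_1\rightrightarrows Y_0)$ of smooth varieties. Its cohomology, motivic or \'etale, is that of the homotopy coequalizer. So there is an exact sequence
\begin{equation}\label{les}
H^m(Y_0)\xrightarrow{v^*-u^*}H^m(Y_1)\xrightarrow{\ \partial\ }H^{m+1}(\bY)\longrightarrow H^{m+1}(Y_0),
\end{equation}
and a similar one in motivic cohomology, in which $\partial$ commutes with the $Q_i$ up to sign. By (BL) and a diagram chase,
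\begin{equation}\label{inj}
H^{m+1,m}(\bY)\longrightarrow H^{m+1}(\bY)\quad\text{is injective}.
\end{equation}

The next proposition is proved in Section \ref{three}. The variety $U$ in it is a small open subset of a standard norm-variety.

\begin{prop}\label{Rost}
Let $\zeta_p\in k$, $j\geq1$, $b=b_j$, $F=k(t_0,\ldots,t_j)$ and $\beta=\{t_0,\ldots,t_j\}\in H^{j+1}(F)$. There are a geometrically integral affine $F$-variety $U$, an \'etale map $\nu:U\to\aff^D$, and a class $\gamma\in H^j(U\times U)$, such that $\gamma$ vanishes on the diagonal, $\partial\gamma=\beta$ on the graph $\bU=(pr_1,pr_2:U\times U\rightrightarrows U)$, and the following holds.

For $L/k$, put $F_L=L(t_0,\ldots,t_j)$. There are a field $K\supset F_L$ contained in a purely transcendental extension of $L$, a point $o\in U(K)$, a closed subset $Z\subset U_K$ of codimension $\geq b$, and a homomorphism $\lambda:\Ch^b(U_K)\to\ff_p$, such that:
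\begin{itemize}
\item[$(1)$] $\lambda\big((Q^{(j)}\gamma)|_{U\times o}\big)\neq0$;
\item[$(2)$] $\lambda$ kills the classes defined over $F_L$, and the push-forwards from $X\times U_K$ for every $p$-anisotropic projective $K$-variety $X$;
\item[$(3)$] for every field $K'/K$ and every \'etale $K'$-algebra $E$, the Weil restriction $\Res_{E/K'}\big((U_K\setminus Z)_E\big)$ has $\Ch^i=0$ for all $i>0$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $j=1+\lceil\log_p(2d+1)\rceil$ and $b=b_j$. Then
\begin{equation}\label{num}
n=j+d+1,\qquad (p-1)b=p^j-1>2pd .
\end{equation}
The proof has five steps.

\step{1} We reduce to the case where $k$ is perfect and $X$ is smooth and projective of pure dimension $d$.

Let $\chr k=\ell>0$. Purely inseparable extensions do not affect $p$-isotropy and are injective on $K^M_*/p$. So, if $f$ works over the perfect closure of $k$, then $f^{\ell^a}$ works over $k$ for large $a$. Hence we may assume that $k$ is perfect.

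Stratify $X_{red}$ by smooth integral affine varieties $X_i$. By Gabber's theorem \cite[Theorem 2.1]{IT}, a projective closure of $X_i$ is dominated by a smooth projective integral variety $P_i$, by a map which is finite flat of degree prime to $p$ over a dense open subset. A smooth variety is $p$-isotropic if and only if any given dense open subset of it is \cite[Proposition 6.8]{GLL}. Therefore $X_i$ and $P_i$ are $p$-isotropic over the same fields, and we may replace $X$ by $\coprod_iP_i\times\pp^{d-\dim P_i}$.

Put $k'=k(\zeta_p)$ and apply Proposition \ref{Rost} to $k'$. Until Step 5 we work over the infinite field $F=k'(t_0,\ldots,t_j)$ and its extensions.

\step{2} We introduce a class $x$ of degree $d$ and write it as a sum of classes, each of which can be moved onto a family of finite subschemes of $X$.

For $1\leq i\leq d$ put $N_i=p^{j+i-1}$, and let $N=\sum N_i$, so that $b_{n-1}=b+N$. Let
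$$
S_i=\Big\{(z_i,w_i)\in\aff^{N_i+1}\times\aff^{N_i+1}\ \Big|\ \sum_{l=0}^{N_i}z_{il}w_{il}=1\Big\}\Big/\mu_p,\qquad S=\prod_{i=1}^dS_i,
$$
where $\mu_p$ acts with weight $1$ on $z_i$ and weight $-1$ on $w_i$. The variety $S$ is smooth and affine. Let $x_i\in H^{1,1}(S)$ be the class of the $i$-th $\mu_p$-torsor, and $x=x_1\cdots x_d$. (For $d=0$, $S$ is a point and $x=1$.)

The variety $S_i$ is an affine bundle over the $\mathbb G_m$-torsor of $O(-p)$ on $\pp^{N_i}$. So, for every variety $Y$, the group $\Ch(S\times Y)$ is a direct sum of copies of $\Ch(Y)$, indexed by the monomials $\prod y_i^{a_i}$, $a_i\leq N_i$, in the hyperplane classes $y_i$. In particular, $\Ch^{>N}(S)=0$. Denote by
$$
\textstyle\int:\Ch^{*+N}(S\times Y)\to\Ch^*(Y)
$$
the coefficient of $\prod y_i^{N_i}$. It commutes with pull-backs and proper push-forwards in $Y$. We claim that
\begin{equation}\label{Qint}
\textstyle\int Q^{(n-1)}(\gamma\cdot x)=\pm\,Q^{(j)}\gamma\quad\text{in }\Ch^b(U\times U).
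\end{equation}
Indeed, the $Q_l$ are derivations, except that for $p=2$ the product formula has extra terms, each involving more than one Milnor operation \cite[Section 13]{VoRPO}. Since $H^{a,m}=0$ for $a>2m$, at most $j$ operations can be applied to $\gamma$, and at most one to each $x_i$. So the extra terms do not contribute, and each $x_i$ receives exactly one of $Q_0,\ldots,Q_{n-2}$. As $Q_l(x_i)=\pm y_i^{p^l}$, the functional $\int$ picks the term where $x_i$ receives $Q_{j+i-1}$. This proves \eqref{Qint}.

Fix a finite morphism $X\to\pp^d$ and an integer $e>N$. Choose forms $g_{il}$ of degree $e$ on $\pp^d$, $0\leq l\leq N_i$, such that, for all non-zero geometric vectors $z_1,\ldots,z_d$, the $d$ forms $g_i(z_i)=\sum_lz_{il}g_{il}$ have finitely many common zeros. A general choice will do. Indeed, vanishing on a given subvariety of positive dimension imposes at least $e+1$ conditions on a form of degree $e$. Hence the $d$-tuples of forms with infinitely many common zeros have codimension at least $e+1>\dim\prod\pp^{N_i}$.

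Let $V$ be the affine space of $d$-tuples $(f_1,\ldots,f_d)$ of forms of degree $pe$ on $\pp^d$, and put
$$
B=S\times V,\qquad t=\beta\cdot x\in H^n(B).
$$
Let $\cK_i$ be the derived direct image of $\ff_p$ under the open embedding $\{f_i\neq0\}\hookrightarrow X\times B$. Put $\cK=\cK_1\otimes\cdots\otimes\cK_d$, and let $\cL$ be the derived direct image of $\cK$ on $B$. For any $B$-scheme $Y$, we pull these complexes back and set
$$
\hh^*(Y)=H^*(X\times Y,\cK)=H^*(Y,\cL).
$$
The second equality is proper base change. The unit $\ff_p\to\cK$ gives a map $H^*(Y)\to\hh^*(Y)$. Since the unit is an isomorphism where $f_1\cdots f_d\neq0$, we have:
\begin{itemize}
\item[$(*)$] if $T\to B$ is smooth and $t$ vanishes in $\hh^n(T)$, then $t$ vanishes at all generic points of $X\times T$.
\end{itemize}

The $p$-th roots of $f_i$ in $O(e)$ form a $\mu_p$-torsor on $\{f_i\neq0\}$. It defines a class $\kappa_i\in H^1(X\times B,\cK_i)$. Let $\cI$ be the set of subsets of $\{1,\ldots,d\}$. For $I\in\cI$, let $\omega_I\in\hh^d(B)$ be the product whose $i$-th factor is $\kappa_i$ for $i\in I$, and $x_i-\kappa_i$ for $i\notin I$. Then
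\begin{equation}\label{sum}
\sum_{I\in\cI}\omega_I=x\quad\text{in }\hh^d(B).
\end{equation}

Put $h_i=g_{i0}$ for $i\in I$ and $h_i=g_i(z_i)$ for $i\notin I$. The equations $f_i=h_i^p$ define a section $s_I:S\to B$. Let $\cD_i\subset X\times S$ be the zero scheme of $h_i$, and $W_I=\bigcap_i\cD_i$. The scheme $W_I$ is finite over $S$ by the choice of the $g_{il}$. It is flat over $S$, being locally given by $d$ equations in the smooth scheme $X\times S$.

Outside $\cD_i$ we have $s_I^*\cK_i=\ff_p$. There, $\kappa_i$ equals $0$ for $i\in I$, and equals $x_i$ for $i\notin I$. So the $i$-th factor of $s_I^*\omega_I$ lifts to cohomology with supports in $\cD_i$. Multiplying these lifts, we obtain a lift
$$
\wt{\omega}_I\in H^d_{W_I}(X\times S,s_I^*\cK)\quad\text{of}\quad s_I^*\omega_I .
$$

\step{3} We construct a smooth variety $T$ such that $t$ vanishes at the generic points of $X\times T$.

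Let $M_I=\Res_{W_I/S}(U\times W_I)$. This is a smooth affine $S$-scheme \cite[7.6]{BLR}, whose points over $s\in S$ are the maps $(W_I)_s\to U$. We view it as a $B$-scheme through $s_I$. It comes with an evaluation map $ev:W_I\times_SM_I\to U$, and with a morphism $c_I:S\times U\to M_I$ given by constant maps.

Cohomology with supports in a closed subscheme is a module over the cohomology of that subscheme, compatibly with pull-backs. So we can multiply the pull-back of $\wt{\omega}_I$ by $(ev\times id)^*\gamma$ and then forget supports. This gives a class
\begin{equation}\label{sigmaI}
\sigma_I\in\hh^{n-1}(M_I\times U)\quad\text{with}\quad(c_I\times id)^*\sigma_I=\gamma\cdot s_I^*\omega_I .
\end{equation}

Define a graph $\bY$ of smooth affine varieties over $B$ by
\begin{align*}
Y_0&=(B\times U)\ \sqcup\ (B\times U^{\cI}\times U)\ \sqcup\ \coprod_{I\in\cI}(M_I\times U),\\
Y_1&=(B\times U\times U)\ \sqcup\ \coprod_{I\in\cI}(S\times U\times U).
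\end{align*}
Let $\Delta:U\to U^{\cI}$ be the diagonal. Let $\iota_I(r,r')\in U^{\cI}$ have $I$-th coordinate $r$ and all other coordinates $r'$. On the first component of $Y_1$ put
$$
u(a,r,r')=(a,r),\qquad v(a,r,r')=(a,\Delta(r),r'),
$$
and on the component indexed by $I$ put
$$
u(s,r,r')=(c_I(s,r),r'),\qquad v(s,r,r')=(s_I(s),\iota_I(r,r'),r').
$$

Projecting each component of $Y_0$ to its last factor defines a map of graphs $\bY\to\bU$. The pull-back $\gamma_{\bY}\in H^j(Y_1)$ of $\gamma$ equals $\gamma(r,r')$ on the first component, and $\gamma(r',r')=0$ on the others. Since $\beta=\partial\gamma$,
\begin{equation}\label{tbound}
t=\pm\,\partial(\gamma_{\bY}\cdot x)\quad\text{in }H^n(\bY).
\end{equation}
Let $\sigma\in\hh^{n-1}(Y_0)$ be equal to $0$ on $B\times U$, to $\sum_I\gamma(r_I,r')\cdot\omega_I$ on $B\times U^{\cI}\times U$, and to $\sigma_I$ on $M_I\times U$. By \eqref{sum} and \eqref{sigmaI}, $(v^*-u^*)\sigma$ is the image of $\gamma_{\bY}\cdot x$ in $\hh^{n-1}(Y_1)$. So \eqref{tbound} and the sequence \eqref{les} with coefficients in $\cL$ give
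\begin{equation}\label{tzero}
t=0\quad\text{in }H^n(\bY,\cL).
\end{equation}

Choose a closed embedding $\eta$ of $Y_1$ into an affine space $\aff^a$. Replace $Y_0$ by $Y_0\times\aff^{a}\times\aff^1$, and $u,v$ by $(u,\eta,0)$ and $(v,\eta,1)$. By homotopy invariance, none of the cohomology groups or maps above change. Now $u$ and $v$ are closed embeddings with disjoint images.

\begin{claim}\label{cl-smooth}
There are an affine variety $T$, \'etale over $B\times\aff^M$ for some $M$, and a $B$-morphism $\varphi:Y_0\to T$ with $\varphi u=\varphi v$, such that $t=0$ in $\hh^n(T)$.
\end{claim}

\begin{proof}
Let $\Sigma=\Spec\{h\in O(Y_0)\mid u^*h=v^*h\}$. This is an affine $B$-scheme of finite type. The map $\pi:Y_0\to\Sigma$ is finite, identifies the two copies of $Y_1$ with a closed subscheme $i:Y_1\to\Sigma$, and is an isomorphism elsewhere \cite{Fe}. For every \'etale sheaf $\mathcal F$ on $\Sigma$, the sequence
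$$
0\to\mathcal F\to\pi_*\pi^*\mathcal F\xrightarrow{v^*-u^*}i_*i^*\mathcal F\to0
$$
is exact, as one sees on stalks. Hence $H^*(\Sigma,\cL)=H^*(\bY,\cL)$, and $t=0$ in $\hh^n(\Sigma)$ by \eqref{tzero}.

Embed $\Sigma$ over $B$ as a closed subscheme of $B\times\aff^M$. By Gabber's theorem \cite{Ga}, an affine henselian pair and its closed subscheme have the same cohomology with torsion coefficients. So $t$ vanishes in $\hh^n$ of the henselization of $B\times\aff^M$ along $\Sigma$. Therefore it vanishes on some affine \'etale neighbourhood $T$ of $\Sigma$.
\end{proof}

\step{4} We show that, if $L/k'$ is an extension with $X_L$ $p$-anisotropic, then $t$ is non-zero at some generic point of $T_{F_L}$.

Take $K$, $o$, $Z$ and $\lambda$ from Proposition \ref{Rost}. The variety $X_K$ is $p$-anisotropic, since $K$ lies in a purely transcendental extension of $L$. The inequality in \eqref{num} is used in the following claim, in which everything is over $K$.

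\begin{claim}\label{cl-Weil}
For every $\Theta\in\Ch^{b+N}(M_I)$, the class $\int c_I^*\Theta\in\Ch^b(U)$ is a push-forward from $X\times U$.
\end{claim}

\begin{proof}
Write $W=W_I$. Let $M^{\circ}\subset M_I$ be the open subset of maps with values in $U^{\circ}=U\setminus Z$. We first show that $\Theta|_{M^{\circ}}=0$.

Let $K'$ be the perfect closure of the residue field of a point of $S$. The fibre of $M^{\circ}$ over $K'$ is $\Res_{\Lambda/K'}(U^{\circ}_{\Lambda})$ for a finite $K'$-algebra $\Lambda$. Filtering $\Lambda$ by the powers of its radical presents this fibre as a tower of torsors under vector bundles over $\Res_{E/K'}(U^{\circ}_E)$, where $E=\Lambda_{red}$ is \'etale. By Proposition \ref{Rost}(3), it has $\Ch^{>0}=0$. Purely inseparable extensions do not change $\Ch$. So all fibres of the smooth map $M^{\circ}\to S$ are irreducible and have $\Ch^{>0}=0$. By localization and noetherian induction, $\Ch^*(S)\to\Ch^*(M^{\circ})$ is onto. Hence $\Ch^{b+N}(M^{\circ})=0$.

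Next we deform the constant maps. Let $\wt{X}\to X$ be the pull-back of the Jouanolou torsor over $\pp^d$, that is, of the complement of the incidence divisor in $\pp^d\times(\pp^d)^{\vee}$. It is an affine variety of dimension $2d$ and a torsor under a vector bundle on $X$. As $W$ is affine, the projection $W\to X$ lifts to $\wt{X}$; fix a lift. Let $Z'\subset\aff^D$ be the closure of $\nu(Z)$. For a morphism $\psi:\wt{X}\to\aff^D$ and a point $(r,\eps)$ of $U\times\mathbb G_m$, put
$$
\Phi(r,\eps)=\{\xi\in\wt{X}\mid\nu(r)+\eps\psi(\xi)\in Z'\}.
$$
Take $\psi$ general in a finite-dimensional linear space of morphisms in which the values at any $p$ distinct geometric points can be prescribed arbitrarily. For fixed $(r,\eps)$ and fixed distinct $\xi_1,\ldots,\xi_p$, the condition that all $\xi_a$ lie in $\Phi(r,\eps)$ has codimension at least $pb$ in this space. So the set of $(r,\eps)$ for which $\Phi(r,\eps)$ has at least $p$ geometric points has dimension at most
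$$
D+1+2pd-pb\leq D-b,
$$
by \eqref{num}. Let $C\subset U\times\aff^1$ be the closure of this set, and $C_0\subset U$ the fibre of $C$ over $\eps=0$. No component of $C$ lies in this fibre, so $C_0$ has codimension $>b$ in $U$.

The map $M_I\to\Res_{W/S}(\aff^D_W)$ induced by $\nu$ is \'etale. Pull it back along
$$
S\times U\times\aff^1\to\Res_{W/S}(\aff^D_W),\qquad(s,r,\eps)\mapsto\nu(r)+\eps\psi|_{W_s}.
$$
We obtain a variety $\cY$, \'etale over $S\times U\times\aff^1$, with a map $\cY\to M_I$. The constant maps identify $S\times U$ with a component of the divisor $\{\eps=0\}\subset\cY$, and $c_I$ is the composite $S\times U\to\cY\to M_I$.

The pull-back of $\Theta$ to $\cY$ is a combination of subvarieties disjoint from the preimage of $M^{\circ}$. Consider one of them, and its Gysin restriction to $S\times U$.
\begin{itemize}
\item If the subvariety lies in the principal divisor $\{\eps=0\}$, the restriction is zero.
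\item If it lies over $C$, the restriction is supported on $S\times C_0$. Its image under $\int$ lies in $\Ch^b(U)$ and is supported on $C_0$, so is zero.
\item Otherwise, at its generic point $\Phi(r,\eps)$ is non-empty and has fewer than $p$ geometric points. Inseparable degrees are prime to $p$, so $X$ is $p$-isotropic over the function field of the subvariety. Modulo $p$, the subvariety is then a push-forward from $X\times\cY$, and its restriction is a push-forward from $X\times S\times U$.
\end{itemize}
Since $\int$ commutes with push-forwards, the claim follows.
\end{proof}

Now suppose that $t$ vanishes at all generic points of $T_{F_L}$. By (BL), $t$ comes from a class $\delta\in H^{n,n-1}(T_{F_L})$. As $T$ is smooth, $Q^{(n-1)}\delta=0$. By \eqref{inj} and \eqref{tbound}, the pull-back of $\delta$ along $\varphi$ to $\bY_{F_L}$ is $\pm\partial(\gamma_{\bY}\cdot x)$. Hence $\partial Q^{(n-1)}(\gamma_{\bY}\cdot x)=0$, that is,
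\begin{equation}\label{cob}
Q^{(n-1)}(\gamma_{\bY}\cdot x)=(v^*-u^*)\Theta\quad\text{for some }\Theta\in\Ch^{b+N}\big((Y_0)_{F_L}\big).
\end{equation}
We drop affine space factors, which do not affect Chow groups; in particular, we replace $B$ by $S$. The components of $\Theta$ give classes
$$
\textstyle\theta'=\int\Theta|_{B\times U}\in\Ch^b(U_{F_L}),\qquad
\theta''=\int\Theta|_{B\times U^{\cI}\times o}\in\Ch^b(U_K^{\cI}),
$$
and $\Theta_I=\Theta|_{M_I\times o}$. Restrict \eqref{cob} to $r'=o$ and apply $\int$. Using \eqref{Qint}, we get
\begin{equation}\label{two-eq}
\pm(Q^{(j)}\gamma)|_{U\times o}=\Delta^*\theta''-\theta'_K,\qquad
\iota_I(-,o)^*\theta''={\textstyle\int}c_I^*\Theta_I .
\end{equation}

By Proposition \ref{Rost}(3) for $E=K^{\cI}$, the class $\theta''$ is supported on $\bigcup_Ipr_I^{-1}(Z)$. This set has codimension $\geq b$, and $U$ is geometrically integral. So $\theta''=\sum_Ipr_I^*\theta_I$ with $\theta_I\in\Ch^b(U_K)$. Since $b>0$, the second equation of \eqref{two-eq} says that $\theta_I=\int c_I^*\Theta_I$. Therefore
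$$
\pm(Q^{(j)}\gamma)|_{U\times o}=\sum_I{\textstyle\int}c_I^*\Theta_I-\theta'_K .
$$
By Claim \ref{cl-Weil} and Proposition \ref{Rost}(2), $\lambda$ kills the right-hand side. This contradicts Proposition \ref{Rost}(1).

\step{5} We pass from $T$ to a rational function field.

The variety $B\times\aff^M$ is defined over $k$. Let $k(A_0)$ be its function field over $k(t_0,\ldots,t_j)$. The field $k(S_i)$ is freely generated by $z_{i0}^p$ and the functions $z_{il}/z_{i0}$, $z_{i0}w_{il}$ with $l\geq1$. So $k(A_0)/k$ is purely transcendental. Over this field $t$ is the symbol
$$
\{t_0,\ldots,t_j,z_{10}^p,\ldots,z_{d0}^p\}=:\{s_1,\ldots,s_n\},
$$
whose entries are among the free generators.

The generic fibre of $T\to B\times\aff^M$ is the spectrum of an \'etale algebra over $k'(A_0)$, and hence over $k(A_0)$. Write this algebra as $k(A_0)[s]/(f)$, with $f$ monic and separable. Put
$$
k(A)=k(A_0)(s),\qquad\alpha=\{s_1,\ldots,s_n,f\}.
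$$

Let $L/k$ be any extension. Apply Milnor's split exact sequence for the K-theory of $L(A_0)(s)$. The specialization of $\alpha$ at infinity is zero, because $f$ is monic. The residue of $\alpha$ is $\pm t$ at each irreducible factor of $f$, and zero at the other closed points of the affine line. The residue fields of these factors are the function fields of the components of the varieties $T_{F_{L'}}$, where $L'$ runs over the factors of $k'\otimes_kL$. Thus $\alpha|_{L(A)}=0$ if and only if $t$ vanishes in all these function fields. Note that each $[L':L]$ divides $p-1$.

If $X_L$ is $p$-anisotropic, then so is $X_{L'}$, and $\alpha|_{L(A)}\neq0$ by Step 4.

Let $X_L$ be $p$-isotropic, and let $E$ be one of the above function fields. By Claim \ref{cl-smooth} and $(*)$, $t$ vanishes at the generic points of $X_E$. As $X_E$ is smooth, $t$ vanishes at all its closed points by specialization. One of these points has degree prime to $p$, so $t_E=0$ by the transfer. Hence $\alpha|_{L(A)}=0$.
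\end{proof}

\begin{rem}\label{rem-char}
The theorem fails if $\chr k=p$. In that case $K^M_*/p$ embeds into differential forms \cite{BK}, and so does not lose any element under a separable extension. Thus no symbol works for the spectrum of a cyclic extension of degree $p$.
\end{rem}

\begin{rem}\label{rem-deg}
Let $\chr k=0$, and let $X$ be Rost's norm-variety of a non-zero symbol of degree $m+1$, so that $d=p^m-1$. Suppose that a symbol $\alpha$ of degree $r$ controls the $p$-isotropy of $X$. The norm-variety of $\alpha$ is $p$-anisotropic of dimension $p^{r-1}-1$, and becomes $p$-isotropic over the function field of $X_{k(A)}$. By Rost's degree formula \cite{RoICM}, its dimension is at least $d$, so $r\geq1+\log_p(d+1)$. Our proof does not decide whether a logarithmic degree always suffices. For quadrics, compare Hoffmann's embedding of anisotropic forms into anisotropic Pfister forms \cite{Ho}.
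\end{rem}

\section{Norm-varieties and algebraic cycles}\label{three}

In this section we prove Proposition \ref{Rost}. The results on norm-varieties that we need are known in characteristic zero. To reach other characteristics, we build a model with good reduction.

Let $F_0=\mathbb Q(\zeta_p)(t_0,\ldots,t_j)$. If $\chr k=0$, put $\mathcal O=F_0$. If $\chr k=\ell>0$, let $\mathcal O\subset F_0$ be the ring of the Gauss valuation attached to a prime of $\mathbb Q(\zeta_p)$ above $\ell$. In both cases there is a homomorphism $\mathcal O\to F$. We construct $U$ and $\gamma$ over $\mathcal O$ and then extend scalars. ``Dense'' will mean dense in every fibre.

Let $R_1$ be the Severi--Brauer scheme of the cyclic algebra $(t_0,t_1)$ over $\mathcal O$. The class $\{t_0,t_1\}\in H^2(R_1)$ is the Chern class of a line bundle, so it vanishes on a dense open subset $U_1$. For $2\leq i\leq j$ put
$$
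G_i=\{a_1\cdots a_p=t_i\}\subset\mathbb G_m^p,\qquad
U_i=\big((U_{i-1}^p\setminus\text{diagonals})\times G_i\big)/\mathfrak S_p .
$$
This is Rost's construction \cite[Section 2]{SJ}. The quotient by $\mathfrak S_{p-1}$ is an \'etale cover of $U_i$ of degree $p$. It maps to $U_{i-1}$ and carries a unit of norm $t_i$. By the projection formula and induction, $\{t_0,\ldots,t_i\}=0$ in $H^{i+1}(U_i)$.

The scheme $G_i$ is a trivial torsor under a split torus. A smooth projective fan invariant under $\mathbb Z/p\subset\mathfrak S_p$, which exists by \cite{CHS}, gives an equivariant smooth projective compactification $\overline G_i$. Suppose that a smooth projective $R_{i-1}$ has been defined. The quotient $(R_{i-1}^p\times\overline G_i)/(\mathbb Z/p)$ is the coarse space of a smooth tame stack with diagonalizable stabilizers. By Bergh's theorem \cite[Theorem 1.2]{Be}, blow-ups and root constructions in smooth centres turn such a stack into one whose coarse space is smooth over the base, compatibly with base change. Let $R_i$ be this coarse space. It is smooth and projective over $\mathcal O$, with geometrically integral fibres of dimension $p^i-1$.

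Put $R=R_j$ and $D=p^j-1=(p-1)b$. The index of $\mathbb Z/p$ in $\mathfrak S_p$ is prime to $p$. So, by induction, there are dense affine open subsets $U\subset U_j$ and $R^{\circ}\subset R$, and a finite \'etale map
$$
q:R^{\circ}\to U\quad\text{of degree prime to }p .
$$
We are free to shrink $U$, so we may assume that it has an \'etale map $\nu$ to $\aff^D$.

Since $\beta=0$ on $U$, the sequence \eqref{les} gives a class $\gamma\in H^j(U\times U)$ with $\partial\gamma=\beta$. The graph $(id,id:U\rightrightarrows U)$ maps to $\bU$ by the diagonal. On this graph $\partial$ is injective, and $\beta=0$ because the graph maps to $U$. Hence $\gamma$ vanishes on the diagonal.

Put $K=F_L(R)$, and let $o\in U(K)$ be the image of the generic point of $R$. Over $L(t_0^{1/p},t_1,\ldots,t_j)$ the variety $R_1$ is a projective space, and so, by induction, all the $R_i$ are unirational. Thus $K$ lies in a purely transcendental extension of $L$. The variety $R_{F_L}$ is $p$-anisotropic, since $\beta$ is non-zero over $F_L$ and vanishes at all points of $R_{F_L}$.

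A smooth compactification $\overline U$ of $U_{F_0}$ is a {\it standard norm-variety} for $\beta$. Recall that a {\it $\nu_j$-variety} is a smooth projective variety of dimension $p^j-1$ whose characteristic number $s_{p^j-1}$ is not divisible by $p^2$. We use the following three results over $F_0$.
\begin{itemize}
\item[(R1)] $\overline U$ is a $\nu_j$-variety \cite{SJ}. By Rost's degree formula \cite[Section 3]{SJ}, so is $R_{F_0}$, which dominates $\overline U$ with degree prime to $p$.
\item[(R2)] Let $P$ be a $\nu_j$-variety with $\beta_{F_0(P)}=0$. Let $\delta$ be the class in $H^{j+1,j}$ of the \v Cech simplicial scheme of $P$ with \'etale realization $\beta$. Let $\rho\in\Ch^b(P\times P)$ satisfy $\partial\rho=Q^{(j)}\delta$ on the graph $P\times P\rightrightarrows P$. Then, over $F_0(P)$,
\begin{equation}\label{special}
\rho=H\times1-1\times H,\qquad\deg(H^{p-1})\neq0\in\ff_p ,
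\end{equation}
for some $H\in\Ch^b(P_{F_0(P)})$. This is Rost's special correspondence \cite{RoBC}; see also \cite[Section 5]{VoZl} and \cite{Se}.
\item[(R3)] The degree map $\CH_0(\overline U_E)\otimes\mathbb Z_{(p)}\to\mathbb Z_{(p)}$ is injective for every field $E/F_0$ \cite[Theorem 1.2]{KM}.
\end{itemize}

Let $\Gamma=R^{\circ}\times_UR^{\circ}$, a closed subscheme of $R^{\circ}\times R$.

\begin{claim}\label{cl-dec}
After shrinking $U$, the following holds for every $L$. There is a class $\rho\in\Ch^b(R\times R)$, defined over $F_L$, which satisfies \eqref{special} over $K$. Moreover, in $\Ch(R^{\circ}_K\times R_K)$,
\begin{equation}\label{dec}
[\Gamma]=1\times\xi_0+\sum_{i=1}^{p-1}\eta_i\times\xi_i,
\end{equation}
where $\eta_i$ has codimension $ib$ and $\xi_i$ has dimension $ib$.
\end{claim}

\begin{proof}
First work over $F_0$. The class $\rho$ is provided by (R1) and (R2) for $P=R_{F_0}$.

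Now apply (R2) to $P=\overline U$, obtaining classes $\bar\rho$ and $\bar H$. The correspondence $\bar\rho^{\,p-1}/\deg(\bar H^{p-1})$ has degree one over the generic point of the first factor. By (R3), it agrees with the diagonal over this point, and hence on $U\times\overline U$ for small $U$. Here we remove from $U$ the closure of a proper closed subset of its generic fibre, so $U$ stays dense. Over $F_0(R)$ we have $\bar\rho^{\,p-1}=\sum_i\bar H^i\times\bar H^{p-1-i}$. Pull the first factor back to $R^{\circ}$, and apply to the second factor the closure of the transposed graph of $q$. The diagonal turns into $\Gamma$, and we get \eqref{dec}.

In characteristic $\ell$, specialize $\rho$ along $\mathcal O$, and specialize the two identities along the local ring of $R$ at the generic point of the closed fibre \cite[20.3]{Fu}. In either case, finish by extending scalars.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Rost}]
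{\it Property $(3)$.} Let $Z\subset U_K$ be the union of the images of the supports of cycles representing $\eta_1,\ldots,\eta_{p-1}$. Put $U^{\circ}=U_K\setminus Z$ and $R'=q^{-1}(U^{\circ})$. Then $[\Gamma]=1\times\xi_0$ on $R'\times R_K$.

Write $\Res(Y)$ for $\Res_{E/K'}(Y_E)$. The Weil transfer sends a cycle on $Y_E$ to the cycle on $\Res(Y)$ which, over a splitting field of $E$, is the external product of its conjugates. It respects rational equivalence \cite{Ka}, and by this description it respects congruence mod $p$. Hence
$$
[\Res(\Gamma)]=1\times\Res(\xi_0)\quad\text{in }\Ch\big(\Res(R')\times\Res(R)\big).
$$
Let $c\in\Ch^i(\Res(U^{\circ}))$ with $i>0$. Extend $\Res(q)^*c$ to a class $\bar c$ on $\Res(R)$, and pull $\bar c$ back by the above correspondence. The right-hand side gives zero, since $\Res(\xi_0)$ is a zero-cycle. The left-hand side gives $\deg(\Res(q))\cdot\Res(q)^*c$. As $\Res(q)$ is finite \'etale of degree prime to $p$, we get $c=0$.

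\smallskip
{\it Property $(2)$.} Define $\lambda(c)=\deg(c\cdot H^{p-2})$ for $c\in\Ch^b(R_K)$. For a class $c\in\Ch^b(R\times R)$ defined over $F_L$, put
$$
a(c)=\lambda(c|_{R\times pt}),\qquad a'(c)=\lambda(c|_{pt\times R}).
$$
These intersection numbers do not depend on the geometric point $pt$. Let $\pi=\rho^{p-1}$, so that $\pi_K=\sum_iH^i\times H^{p-1-i}$. Then
$$
(\pi\circ c\circ\pi)_K=\deg(H^{p-1})\cdot\big(a(c)\,H\times1+a'(c)\,1\times H\big).
$$
Restricting to the diagonal, we see that $(a(c)+a'(c))H$ is defined over $F_L$. But $H$ is not defined over $F_L$, since $R_{F_L}$ is $p$-anisotropic and $\deg(H^{p-1})\neq0$. Therefore $a(c)=-a'(c)$.

If $c=c_0\times1$, or if $c$ is supported on $(R\setminus R^{\circ})\times R$, then $a'(c)=0$, and so $a(c)=0$. Every cycle on $(R\setminus R^{\circ})_K$ is the generic fibre of a cycle on $(R\setminus R^{\circ})\times R$. Thus $\lambda$ factors through $\Ch^b(R^{\circ}_K)$, and kills the classes defined over $F_L$. (Compare \cite[Corollary 3.11]{KM}.) We define $\lambda$ on $\Ch^b(U_K)$ by composing with $q^*$.

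If $c$ is a push-forward from $X\times U_K$, then $q^*c$ extends to a push-forward from $X\times R_K$. So $\lambda(c)$ is the degree of a zero-cycle on $X\times R_K$, and it vanishes when $X$ is $p$-anisotropic.

\smallskip
{\it Property $(1)$.} Over $F_0$, the restriction of $\delta$ to the graph $R^{\circ}\times R^{\circ}\rightrightarrows R^{\circ}$ equals $\partial(q\times q)^*\gamma$, by \eqref{inj}. Hence, on $R^{\circ}\times R^{\circ}$,
$$
(q\times q)^*Q^{(j)}\gamma=\pm\rho+c_0\times1-1\times c_0
$$
for a class $c_0$ defined over $F_0$. By property $(2)$, the number in $(1)$ equals $\pm\deg(H^{p-1})\neq0$. This settles the case $\chr k=0$.

Let $\chr k=\ell$. For smooth schemes over the discrete valuation ring $\mathcal O$ we still have $H^{j,j}=H^j$ and $H^{2b,b}=\Ch^b$ \cite{Ge}. The Milnor operations are defined over $\mathcal O$ and commute with restriction to the fibres (\cite[Theorem 10.26]{Sp}; see also \cite[Section 3]{FS}). So $(q\times q)^*Q^{(j)}\gamma$ is defined over $\mathcal O$, and extends to a class $c\in H^{2b,b}(R\times_{\mathcal O}R)$. On each fibre, the number in $(1)$ is $a(c)$. It can be computed from the \'etale classes of $c$ and $\rho$ on the geometric fibre. By smooth and proper base change, it is the same for the two fibres, and so it is non-zero.
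\end{proof}

\section{Some consequences}\label{four}

Following \cite{Vi}, we write $\wt{k}=k(\pp^{\infty})$ for the {\it flexible closure} of $k$. We keep the assumption $\chr k\neq p$.

\subsection{Kernels in Milnor's K-theory}

The $p$-isotropy of a smooth variety can be read off from one restriction map, in a degree which depends only on $p$ and the dimension.

\begin{cor}
A smooth integral variety $X$ of dimension $d$ over $k$ is $p$-isotropic if and only if the map
$$
K^M_{r_p(d)}(\wt{k})/p\longrightarrow K^M_{r_p(d)}(\wt{k}(X))/p
$$
is injective. If it is not injective, its kernel contains a non-zero pure symbol.
\end{cor}

\begin{proof}
If $X$ is $p$-isotropic, specialize to a closed point of degree prime to $p$ and apply the transfer. Otherwise, the symbol of Theorem \ref{Main} is non-zero over $\wt{k}$. It dies over $\wt{k}(X)$, since $X$ has a point over $k(X)$.
\end{proof}

\subsection{$p$-equivalence of field extensions}

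For extensions $E$ and $F$ of $k$, write $E\geq_pF$ if every $k$-variety which is $p$-isotropic over $F$ is also $p$-isotropic over $E$. Call $E$ and $F$ {\it $p$-equivalent} if this holds in both directions. For $p=2$, and without the bound on the degree, the next statement corresponds to \cite[Proposition 4.2]{Vi}, where the order is defined using smooth models.

\begin{prop}\label{p-equiv}
We have $E\geq_pF$ if and only if every pure symbol in $K^M_*(\wt{k})/p$ which dies over $\wt{F}$ also dies over $\wt{E}$. If $F/k$ has finite transcendence degree $d$, it is enough to test symbols of degree at most $r_p(d)$.
\end{prop}

\begin{proof}
Let $E\geq_pF$, and let $\alpha$ die over $\wt{F}$. For a finite set of variables $A$, the symbol $\alpha$ is defined over $k(A)$ and dies over $k(Y)(A)$, where $Y$ is an integral variety with $k(Y)\subset F$. The relations showing this involve finitely many functions. So, after shrinking $Y$, $\alpha$ dies over $k(y)(A)$ for every point $y\in Y$. Since $Y$ has an $F$-point, $Y_E$ has a closed point of degree prime to $p$. The transfer shows that $\alpha$ dies over $E(A)$.

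Conversely, assume the condition on symbols, and let $X_F$ have a closed point of degree prime to $p$. Let $X'\subset X$ be the closure of its image. Then $X'_F$ is $p$-isotropic, and $\dim X'$ is at most the transcendence degree of $F/k$. The symbol attached to $X'$ by Theorem \ref{Main} dies over $\wt{F}$, and hence over $\wt{E}$. Thus $X'_E$ is $p$-isotropic, and so is $X_E$.
\end{proof}

\end{document}
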